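\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\C{\mathbb C}\def\Z{\mathbb Z}\def\RR{\mathbb R}
\def\G{\mathfrak G}\def\g{\mathfrak g}\def\fk{\mathfrak k}\def\ft{\mathfrak t}
\def\fl{\mathfrak l}\def\fm{\mathfrak m}\def\fn{\mathfrak n}\def\fu{\mathfrak u}
\def\fa{\mathfrak a}\def\fr{\mathfrak r}\def\fL{\mathfrak L}
\def\cL{\mathcal L}\def\cR{\mathcal R}\def\cW{\mathcal W}
\def\la{\lambda}\def\ka{\kappa}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\re}{Re}
\begin{document}
\title[Generalized Harish-Chandra modules]{Generalized Harish-Chandra modules for affine Lie superalgebras}
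\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eswara Rao and Futorny showed that irreducible nonzero level modules with finite-dimensional weight spaces over a non-twisted affine Lie superalgebra are parabolically induced from finite-dimensional Levi subsuperalgebras. We replace the Cartan subalgebra by a finite-dimensional reductive subalgebra $\fk$, and allow twisted superalgebras and every level. A nontrivial irreducible module with finite $\fk$-multiplicities is either a summand of a loop module of level zero, or the distinguished constituent of a module cohomologically induced from a finite-dimensional Levi subsuperalgebra. In the second case the inducing data are canonical, and we determine exactly which data occur. For non-abelian $\fk$ parabolic induction alone is not sufficient.
\end{abstract}
\maketitle

\section{Introduction}

Let $\g$ be a basic classical Lie superalgebra or a finite-dimensional simple Lie algebra over $\C$, with its invariant form $(\,,\,)$. In type $A(n,n)$ we take $\g=\mathfrak{psl}(n+1,n+1)$. Fix an automorphism $\sigma$ of $\g$ preserving the form, with $\sigma^r=1$, and set
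$$\cL=\bigoplus_{n\in\Z}\cL_n,\qquad \cL_n=\{y\in\g\mid \sigma y=e^{2\pi in/r}y\}\otimes t^n .$$
Let $\dot K$ be any connected reductive algebraic group of automorphisms of $\g$ which preserve the form and commute with $\sigma$, and let $\dot\fk$ be its Lie algebra. Put $\fL=\cL+\dot\fk\subset{\rm Der}(\g)\otimes\C[t^{\pm1}]$. Outside type $A(n,n)$ all derivations of $\g$ are inner and $\fL=\cL$. The affine Lie superalgebra is $\G=\fL\oplus\C c\oplus\C d$, where $c$ is central, $d$ is the degree derivation and
$$[yt^m,y't^n]=[y,y']t^{m+n}+m\delta_{m,-n}(y,y')c .$$
We put $\fk=\dot\fk\oplus\C d$.

A $\G$-module is a {\em $(\G,\fk)$-module} if it is a sum of finite-dimensional irreducible $\fk$-modules. It has {\em finite type} if each of these occurs with finite multiplicity. The same terms are used for other pairs. A module is {\em trivial} if $\cL$ annihilates it. We write $K(\G,\fk)$ for the category of $(\G,\fk)$-modules of finite type.

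If $\fk\oplus\C c$ is a Cartan subalgebra, then $K(\G,\fk)$ consists of the weight modules with finite-dimensional weight spaces. Futorny and Tsylke \cite{FT} described its irreducible objects of nonzero level for affine Lie algebras. For non-twisted superalgebras, Eswara Rao and Futorny \cite[Theorem A]{RF} proved that such objects are parabolically induced from cuspidal modules over finite-dimensional Levi subsuperalgebras. Affine Lie algebras at all levels were treated by Dimitrov and Grantcharov \cite{DG} and by Huang and Luo \cite{HL}. For twisted superalgebras and for level zero see \cite{Y1}, \cite{CFR}, \cite{KRY}, \cite{Y2} and the references there.

All these results concern weight modules with finite multiplicities. For non-abelian $\fk$, an object of $K(\G,\fk)$ may have infinite-dimensional weight spaces, or no weight vectors at all. Over finite-dimensional Lie algebras such modules are called generalized Harish-Chandra modules. Penkov and Zuckerman \cite{PZ}, following Vogan \cite{V}, reconstructed those with a generic minimal $\fk$-type by cohomological induction. Categories of affine modules built from Harish-Chandra modules over $\g$ were studied in \cite{Ya}. We treat all irreducible objects of $K(\G,\fk)$, assuming neither genericity nor a bound on the spectrum of $d$.

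Fix a maximal torus of $\dot K$ with Lie algebra $\dot\ft$, and a positive system of roots. Set $\ft=\dot\ft\oplus\C d$. Let $\dot\ft_\RR$ be the real span of the cocharacters, with a fixed Euclidean product invariant under the Weyl group $W_\fk$. For $\mu\in\ft^*$ put $\deg\mu=\re\mu(d)$, and let $\dot\mu\in\dot\ft_\RR$ be the vector representing $\re\mu|_{\dot\ft_\RR}$. For a sign $\varepsilon=\pm1$ and a dominant $\xi\in\dot\ft_\RR$ consider
$$x=\varepsilon d-\xi,\qquad \G=\fn^-\oplus\fl\oplus\fn ,$$
where the summands correspond to the negative, zero and positive eigenvalues of $\ad x$. The Levi subsuperalgebra $\fl$ is finite-dimensional. Put $\fm=\fk\cap\fl$, $\fu=\fk\cap\fn$ and $s=\dim\fu$. Let $\ka$ be the sum of the roots $\alpha$ of $\fk$ with $\alpha(\xi)>0$. For an $(\fl,\fm)$-module $N$, extended by zero to $\fn$, set
$$M_x(N)=U(\G)\otimes_{U(\fl+\fn)}N,\qquad \cR_x(N)=\Gamma^sM_x(N).$$
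Here $\Gamma^s$ is the $s$-th derived Zuckerman functor from $(\G,\fm)$-modules to $(\G,\fk)$-modules.

We call $(x,N)$ a {\em balanced pair} if
\begin{itemize}
\item $N$ is irreducible and its weights are integral on the coroots of $\fk$;
\item there is a sequence $\la_1,\la_2,\ldots$ of highest weights of irreducible $\fm$-submodules of $N$ such that $\dot\la_j-j\xi$ is bounded.
\end{itemize}
Such a sequence is called a {\em ray}. Pairs are considered up to isomorphism of $N$. We show in Section~4 that $\cR_x(N)$ has a unique irreducible subquotient $V(x,N)$ which contains the $\fk$-modules with highest weights $\la_j-\ka$ for all large $j$, and that it does not depend on the ray.

For an $\fL$-module $M$ and $a\in\C$, the {\em loop module} $\widehat M_a=M\otimes t^a\C[t^{\pm1}]$ is defined by $(yt^n)(v\otimes t^m)=(yt^n)v\otimes t^{m+n}$, $d=t\,\partial/\partial t$ and $c=0$ (cf. \cite{CP}). Our main result is the following.

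\medskip

\noindent{\bf Theorem A}. {\it Let $V$ be a nontrivial irreducible module in $K(\G,\fk)$. Then exactly one of the following holds.
\begin{itemize}
\item[(1)] $V\simeq V(x,N)$ for a balanced pair with $N$ of finite type. The pair $(x,N)$ is uniquely determined by $V$.
\item[(2)] $V$ has level zero and is a direct summand of $\widehat M_a$, where $M$ is a nontrivial irreducible $(\fL,\dot\fk)$-module of finite type. The module $M$ is determined by $V$ up to the rotations $t\mapsto bt$, and $\fL$ acts on it through a finite-dimensional quotient.
\end{itemize}
Conversely, all such modules $V(x,N)$ belong to $K(\G,\fk)$, and all such modules $\widehat M_a$ are finite direct sums of irreducible objects of $K(\G,\fk)$.}

\medskip

Thus the irreducible modules of a given nonzero level are in bijection with the balanced pairs of finite type and of that level. If $\dot K$ is a torus then $s=0$, and we recover \cite[Theorem A]{RF} (Corollary~\ref{torus}). The main new content is the case of non-abelian $\fk$. Since $\sigma$ is arbitrary, our assumption on the position of $\fk$ is harmless: outside type $A(n,n)$, the case of any finite-dimensional even subalgebra reductive in $\G$ reduces to it (Proposition~\ref{anyk}).

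Part (1) follows from a classification which needs no finiteness of multiplicities. Call an irreducible $(\G,\fk)$-module {\em positive} (resp. {\em negative}) if for every $R$ the numbers $\deg\mu$ are bounded above (resp. below), as $\mu$ runs over the highest weights of its irreducible $\fk$-submodules with $|\dot\mu|\le R$.

\medskip

\noindent{\bf Theorem B}. {\it The map $(x,N)\mapsto V(x,N)$ is a bijection from the balanced pairs with $\varepsilon=1$ (resp. $\varepsilon=-1$) onto the isomorphism classes of positive (resp. negative) irreducible $(\G,\fk)$-modules. The module $V(x,N)$ has finite type if and only if $N$ has.}

\medskip

The derived functor cannot be avoided, even for Lie algebras.

\medskip

\noindent{\bf Theorem C}. {\it Let $\g$ be a simple Lie algebra, $\sigma=1$ and $\dot\fk=\g$. If $\xi=0$ then $V(x,N)$ is a highest or a lowest weight module. If $\xi\ne0$ then $V(x,N)$ is a weight module which is not induced from any proper parabolic subset of roots. Balanced pairs of finite type with $\xi\neq0$ exist at every level.}

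\medskip

Let us indicate the sources of the methods. We recover a module from its $\fn$-cohomology as in \cite{V} and \cite{PZ}. In place of one generic minimal $\fk$-type we use a sequence of extremal types, which automatically moves away from the relevant walls. The resulting element $x$ is an analogue of Kempf's optimal one-parameter subgroup \cite{Ke}; compare \cite{MN} for $D$-modules. The dimension count in Section~2 is of the kind used for the Virasoro algebra \cite{M}. The maps $\pi_a$ in Section~6 are suggested by the covers of Billig and Futorny \cite{BF}.

\section{Preliminaries}

Modules are $\Z_2$-graded and their homomorphisms are even; multiplicity spaces and $\Ext$ groups are regarded as superspaces. We write $U=U(\G)$. Let $\Delta$ be the set of all $\ft$-weights of $\G$ and $Q=\Z\Delta$. The set $\{\dot\beta\mid\beta\in\Delta\}$ is finite; put $R_0=\max|\dot\beta|$. The map $\gamma\mapsto(\dot\gamma,\deg\gamma)$ embeds $Q$ as a discrete subgroup, and the weights of an irreducible module lie in one $Q$-coset.

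Let $E_\mu$ be the finite-dimensional irreducible $\fk$-module with highest weight $\mu$. For a $(\G,\fk)$-module $V$ put $V^\mu=\Hom_\fk(E_\mu,V)$, and let $V[\mu]=E_\mu\otimes V^\mu$ be the isotypic component. The elements of $P(V)=\{\mu\mid V^\mu\ne0\}$ are the {\em types} of $V$. We use the same notation for other pairs; the irreducible $\fm$-modules are denoted by $F_\la$. Every type of $Y\otimes E_\mu$ is the sum of $\mu$ and a weight of $Y$.

The first lemma goes back to Harish-Chandra and to \cite{LM}.

\begin{lemma}\label{HC}
Let a reductive Lie algebra $\fr$ map to the even part of an associative superalgebra $B$, so that $B$ is a sum of finite-dimensional irreducible $\ad\fr$-modules. Let $V$ be a $(B,\fr)$-module.
\begin{itemize}
\item[(i)] If $Y\subset V^\mu$ is a $B^\fr$-submodule, then $(B(E_\mu\otimes Y))^\mu=Y$.
\item[(ii)] If $V$ is irreducible and $V^\mu\ne0$, then the $B^\fr$-module $V^\mu$ is irreducible and determines $V$.
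\item[(iii)] If $V^\mu$ is irreducible over $B^\fr$, then $BV[\mu]$ has a unique irreducible quotient. Its $\mu$-multiplicity space is $V^\mu$, and up to isomorphism it is the only irreducible subquotient of $V$ having the type $\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $J\subset U(\fr)$ be the annihilator of $E_\mu$. Then $B/BJ$ is a completely reducible $\fr$-bimodule. Its left $\mu$-isotypic component is a sum of copies of $\End E_\mu$. Each copy is generated by an $\ad\fr$-invariant element, which lifts to $B^\fr$. Hence $(Bv)[\mu]=U(\fr)B^\fr v$ for $v\in V[\mu]$. This gives (i) and the irreducibility in (ii). If $V$ and $V'$ are irreducible, then by (i) the graph of an isomorphism $V^\mu\simeq V'^\mu$ generates a proper submodule of $V\oplus V'$ which projects onto both summands. Thus $V\simeq V'$. Statement (iii) follows from (ii), since no proper submodule of $BV[\mu]$ meets $V[\mu]$.
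\end{proof}

\begin{lemma}\label{short}
Let $\gamma_1,\ldots,\gamma_k$ belong to a lattice in a Euclidean space. There is $C$ such that every sum $\eta=\sum n_i\gamma_i$ with $n_i\in\Z_{\ge0}$ equals $\sum n'_i\gamma_i$ for some integers $0\le n_i'\le n_i$ with $\sum n_i'\le C|\eta|$.
\end{lemma}

\begin{proof}
Let $e_1,\ldots,e_l$ be a basis of the lattice together with its negatives. The monoid of $(n,p)\in\Z_{\ge0}^{k+l}$ with $\sum n_i\gamma_i=\sum p_je_j$ is finitely generated by Gordan's lemma. Write $\eta=\sum p_je_j$ with $\sum p_j=O(|\eta|)$, decompose $(n,p)$ into generators, and discard those whose second component is zero.
\end{proof}

A vector is {\em smooth} (resp. {\em cosmooth}) if $\cL_n$ annihilates it for $n\gg0$ (resp. $n\ll0$). The vectors of each kind form a submodule. Put $\cW_m=\cL_m\oplus\cdots\oplus\cL_{m+2r-1}$.

\begin{lemma}\label{window}
A vector annihilated by $\cW_m$ is smooth if $m>-r$ and cosmooth if $m\le -r$. An irreducible module with nonzero vectors of both kinds is trivial.
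\end{lemma}

\begin{proof}
Since $\g=[\g,\g]$, for every $k$ each eigenspace of $\sigma$ is spanned by brackets of $k$ eigenvectors. An eigenvector lifts to $\cW_m$ in two degrees $i$ and $i+r$, where $m\le i<m+r$. Therefore brackets of $k$ elements of $\cW_m$ span $\cL_n$ whenever $n\ne0$ and $k(m+r-1)\le n\le k(m+r)$. This proves the first statement. For the second, note that the $\cL_n$ with $|n|\gg0$ generate $\cL\oplus\C c$.
\end{proof}

Suppose that the weights of $V$ lie in one $Q$-coset, and fix an eigenvalue $a$ of $d$. Let $V_n$ be the eigenspace for $a+n$, let $V^{\le R}=\bigoplus_{|\dot\mu|\le R}V[\mu]$, and set
$$V_n^{\le R}=V_n\cap V^{\le R},\qquad Z(R)=\bigoplus_{|j|<2r}V_j^{\le R+R_0}.$$
Then $\G V^{\le R}\subset V^{\le R+R_0}$ and $\cW_{-n}V_n^{\le R}\subset Z(R)$. If $V$ has finite type, then $V_n^{\le R}$ and $Z(R)$ are finite-dimensional. If $V$ is also irreducible, then so is the restricted dual $V^\vee=\bigoplus_\mu V[\mu]^*$. We call $V$ {\em bounded} if $\sup_n\dim V_n^{\le R}<\infty$ for every $R$. The bound may depend on $R$.

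\begin{prop}\label{three}
An irreducible module $V$ in $K(\G,\fk)$ is positive, negative or bounded.
\end{prop}

\begin{proof}
Suppose that $\dim V_{-n}^{\le R}$ is unbounded as $n\to+\infty$. Choose $n>r$ for which it exceeds $2\dim\g\cdot\dim Z(R)$. Then $\cW_n$ annihilates a nonzero vector of $V_{-n}^{\le R}$, and $\cW_{-n}$ annihilates a nonzero vector of $(V_{-n}^{\le R})^*$. Hence all vectors of $V$ are smooth and all vectors of $V^\vee$ are cosmooth.

Given $R'$, we have $\cW_{-n}Z(R')^*=0$ for all large $n$, and therefore $\cW_{-n}V_n^{\le R'}=0$. The module $V$ is infinite-dimensional, hence nontrivial, so it has no nonzero cosmooth vectors. Thus $V_n^{\le R'}=0$ for large $n$, and $V$ is positive. In the same way $V$ is negative if the dimensions are unbounded in the other direction.
\end{proof}

\section{Modules over Levi subsuperalgebras}

In this section and the next one $x=\varepsilon d-\xi$ is fixed. The supersymmetric algebra $S(\fl)$ is a finite module over $S(\fl_{\bar0})$. Hilbert's finiteness theorem, applied to associated graded objects, therefore gives two facts. First, $(U(\fl)\otimes\End W)^\fm$ is a finitely generated algebra for each finite-dimensional completely reducible $\fm$-module $W$. Second, each $\ad\fm$-isotypic component of $U(\fl)$ is a finitely generated right $U(\fl)^\fm$-module.

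\begin{prop}\label{levi}
Let $N$ be an irreducible $(\fl,\fm)$-module.
\begin{itemize}
\item[(i)] $P(N)$ is a finite union of translates of finitely generated submonoids of $\{\gamma\in Q\mid\gamma(x)=0\}$.
\item[(ii)] If $0<\dim N^\la<\infty$ for one $\la$, then $N$ has finite type.
\end{itemize}
\end{prop}

\begin{proof}
(i) The element $x$ acts on $N$ by a scalar. For a good $\fm$-stable filtration, $\gr N$ is a finitely generated $S(\fl_{\bar0})$-module, isomorphic to $N$ over $\fm$. Its highest weight vectors form a finitely generated module over the finitely generated algebra of highest weight vectors of $S(\fl_{\bar0})$ \cite{G}. Both are graded by weights. The module has a finite filtration whose factors are shifted quotients of the algebra by graded prime ideals. The weights of such a quotient form a finitely generated monoid.

(ii) We have $N=U(\fl)N[\la]$. Only finitely many isotypic components of $U(\fl)$ contribute to a given $N[\nu]$, and each is finitely generated over $U(\fl)^\fm$, which preserves $N[\la]$.
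\end{proof}

The next lemma says that irreducibility can be tested near a given type, uniformly in that type.

\begin{lemma}\label{local}
For every $b\ge0$ there is $b'$ with the following property. Let $N$ be an $(\fl,\fm)$-module, $\la\in P(N)$, and let $Y\subset N$ be an $\fm$-submodule such that $\fl\,Y[\nu]\subset Y$ whenever $|\dot\nu-\dot\la|\le b'$. Then:
\begin{itemize}
\item[(i)] $Y^\la$ is stable under $U(\fl)^\fm$;
\item[(ii)] if $N$ is irreducible and $Y^\la\ne0$, then $Y[\nu]=N[\nu]$ whenever $|\dot\nu-\dot\la|\le b$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W$ be the sum of the finitely many modules $F_\gamma$ with $\gamma\in Q$, $\gamma(x)=0$ and $|\dot\gamma|\le b$. It contains $F_0$. Put $B=U(\fl)\otimes\End W$. Choose $k$ so that $B^\fm$ is generated in filtration degrees at most $k$, and set $b'=b+kR_0$. An $\fm$-map $F_\la\to Y\otimes W$ takes values in the sum of the $Y[\nu]\otimes W$ with $|\dot\nu-\dot\la|\le b$. Hence the generators of $B^\fm$ preserve $(Y\otimes W)^\la$. This implies (i).

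If $N$ is irreducible, then $N\otimes W$ is irreducible over $B$, so $(Y\otimes W)^\la=(N\otimes W)^\la$ by Lemma~\ref{HC}(ii). By \cite{PRV}, $F_\la\otimes F_\nu^*$ contains the irreducible module with extremal weight $\la-\nu$. Thus $F_\la$ occurs in $F_\nu\otimes W$ for every $\nu\in P(N)$ with $|\dot\nu-\dot\la|\le b$, and (ii) follows.
\end{proof}

\section{Cohomologically induced modules}

Let $\rho$ be the half-sum of the positive roots of $\fk$, and let $\fu^-=\fk\cap\fn^-$. Note that the roots of $\fu$ are negative. A weight $\la$ is {\em good} if $\la-\ka$ is dominant integral for $\fk$. The {\em depth} of a $\fk$-integral weight $\la$ is the minimum of $\la(\alpha^\vee)$ over the roots $\alpha$ of $\fk$ with $\alpha(\xi)>0$; it is $+\infty$ if $s=0$. A $\fk$-integral $\fm$-dominant weight of large depth is good. If $\dot\la_j/j\to\xi$, then the depth of $\la_j$ tends to infinity.

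For a completely reducible $\fm$-module $F$ put $I(F)=U(\fk)\otimes_{U(\fm+\fu)}F$. The module $I(F_\la)$ has infinitesimal character $\la-\ka+\rho$. Let $\Gamma$ assign to a $(\fk,\fm)$-module its largest locally finite $\fk$-submodule, and let $\Gamma^j$ be its right derived functors. We use the following standard facts \cite{EW}, \cite{KV}.

\begin{itemize}
\item[(Z1)] $(\Gamma^jM)^\mu=\Ext^j_{\fk,\fm}(E_\mu,M)$ is the $j$-th cohomology of the complex $\Hom_\fm(\Lambda^\bullet(\fk/\fm)\otimes E_\mu,M)$. It commutes with direct limits, and it vanishes if $M$ has an infinitesimal character different from that of $E_\mu$.
\item[(Z2)] $\Gamma^sI(F_\la)\simeq E_{\la-\ka}$ for good $\la$.
\item[(Z3)] If $M$ is a $(\G,\fm)$-module, then $\Gamma^jM$ is a $(\G,\fk)$-module, on which $U^\fk$ acts by functoriality. For a finite-dimensional $\fk$-submodule $Y\subset\G$, the action $Y\otimes\Gamma^jM\to\Gamma^jM$ is obtained by applying $\Gamma^j$ to $Y\otimes M\to M$ and using the natural isomorphism $Y\otimes\Gamma^j(-)\simeq\Gamma^j(Y\otimes-)$.
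\end{itemize}

Only (Z3) involves $\G$, and its usual proof applies. Indeed, there are enough injective $(\G,\fm)$-modules, and they remain injective over any subsuperalgebra containing $\fm$, because induction is exact. So $\Gamma^jM$ can be computed from an injective resolution over $\G$. Tensoring with $Y$ preserves injective $(\fk,\fm)$-modules and commutes with $\Gamma$.

Every $u\in U^\fk$ commutes with $x$. By the PBW theorem, $u\in\chi(u)+U\fn$ for a unique $\chi(u)\in U(\fl)^\fm$. Thus $u$ acts on $\fn$-invariant vectors as $\chi(u)$.

In the rest of this section $N$ is an $(\fl,\fm)$-module with $\fk$-integral weights on which $x$ acts by a scalar $e$. We write $M=M_x(N)$ and $\cR=\cR_x(N)$. Note that $I(N)=U(\fk)N\subset M$.

\begin{prop}\label{top}
\begin{itemize}
\item[(i)] If $\mu\in P(\cR)$, then $e-(\mu+\ka)(x)\in\RR_{\ge0}$.
\item[(ii)] If $\la$ is good and $\la(x)=e$, then the inclusion $I(N)\subset M$ induces an isomorphism $N^\la\simeq\cR^{\la-\ka}$, under which $u\in U^\fk$ acts as $\chi(u)$.
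\item[(iii)] If $N$ has finite type, then so has $\cR$.
\end{itemize}
\end{prop}

\begin{proof}
Let $M'$ be a subquotient of the $\fk$-module $M$. Its finitely generated submodules have finite filtrations by quotients of modules $I(F_\nu)$, where $\nu$ is an $\fm$-type of $M'$. If $(\Gamma^jM')^\mu\ne0$, then (Z1) gives such a $\nu$ with $\nu-\ka+\rho=w(\mu+\rho)$ for some $w\in W_\fk$. Since $\xi$ is dominant and $\mu+\rho$ is dominant regular,
$$\nu(x)-(\mu+\ka)(x)=(\mu+\rho-w(\mu+\rho))(\xi)\ge0,$$
and equality forces $w\xi=\xi$. In that case $w$ lies in the Weyl group of $\fm$, so $w=1$ because $\nu$ is $\fm$-dominant.

Taking $M'=M$ gives (i). Let $\mu=\la-\ka$ with $\la$ as in (ii). The eigenvalues of $x$ on $M/I(N)$ lie in $e-\RR_{>0}$, so $(\Gamma^j(M/I(N)))^\mu=0$ for all $j$. Among the summands $I(N[\nu])$ of $I(N)$ only the one with $\nu=\la$ contributes to the type $\mu$. Now (ii) follows from (Z2), since $u$ acts on $I(N)$ as $I(\chi(u))$.

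Each eigenspace of $x$ in $M$ is the tensor product of $N$ with a finite-dimensional $\fm$-module. So (iii) follows from (Z1).
\end{proof}

For a $\G$-submodule $X\subset\cR$ define an $\fm$-submodule $X^\flat\subset N$ by $(X^\flat)^\la=X^{\la-\ka}$ for good $\la\in P(N)$, and $(X^\flat)^\la=0$ otherwise. An $\fm$-submodule $F\subset N$ with good types lies in $X^\flat$ exactly when $\Gamma^sI(F)$ maps into $X$.

\begin{lemma}\label{stable}
There is $D$, depending only on $x$, such that $\fl\,X^\flat[\la]\subset X^\flat$ for every $\la$ of depth at least $D$.
\end{lemma}

\begin{proof}
Choose a finite-dimensional $\fk$-submodule $Y\subset\G$ containing $\fl$, and let $F\subset X^\flat$ be isomorphic to $F_\la$. The module $Y\otimes I(F)$ has a finite filtration with factors $I(F_\nu)$, $\nu\in\la+\Delta$. For large $D$ all these $\nu$ are good, so different $\nu$ give different infinitesimal characters. Hence $Y\otimes I(F)=J\oplus J'$, where $J$ collects the factors with $\nu(x)=e$ and $J'$ the others. Let $J_e$ and $J'_e$ be their $e$-eigenspaces for $x$. Then $J=I(J_e)$. Also $J'_e\subset\fu^-J'$, because $e$ is not an eigenvalue of $x$ on $J'/\fu^-J'$.

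Let $p:Y\otimes I(F)\to M$ be the action map. The $e$-eigenspace of $M$ is $N$, and $N\cap\fu^-M=0$. Thus $p(J'_e)=0$, and $F'=p(J_e)\subset N$ contains $\fl F$. The map $p:J\to I(F')$ is a split surjection, so it stays surjective after applying $\Gamma^s$. By (Z3) the image of $\Gamma^s(p)$ lies in $YX\subset X$. Hence $\Gamma^sI(F')$ maps into $X$, that is, $F'\subset X^\flat$.
\end{proof}

\begin{prop}\label{link}
Let $N$ be irreducible.
\begin{itemize}
\item[(i)] If $\la\in P(N)$ has sufficiently large depth, then $\cR$ has a unique irreducible subquotient $S_\la$ having the type $\la-\ka$. It is a quotient of $U\cR[\la-\ka]$, and $(S_\la)^{\la-\ka}\simeq N^\la$.
\item[(ii)] For every $b$ there is $D_b$ such that $S_\la\simeq S_\nu$ for all $\la,\nu\in P(N)$ of depth at least $D_b$ with $|\dot\la-\dot\nu|\le b$.
\end{itemize}
\end{prop}

\begin{proof}
Let $|\dot\la-\dot\nu|\le b$, and let the depths be large in terms of $b$. By Lemmas~\ref{stable} and \ref{local}(ii), a submodule of $\cR$ which meets $\cR[\la-\ka]$ contains $\cR[\nu-\ka]$. For $\nu=\la$ this and Lemma~\ref{HC}(i) show that $\cR^{\la-\ka}$ is irreducible over $U^\fk$, so Lemma~\ref{HC}(iii) gives (i). By symmetry $U\cR[\la-\ka]=U\cR[\nu-\ka]$, which gives (ii).
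\end{proof}

Let $(x,N)$ be balanced. Along a ray the depth tends to infinity and the steps are bounded, and any two rays stay at bounded distance. So for large $j$ the module $S_{\la_j}$ depends neither on $j$ nor on the ray. This is the module $V(x,N)$ of the Introduction.

\section{Existence of extremal types in positive modules}

The goal of this section is the following result.

\begin{prop}\label{key}
Let $V$ be a positive irreducible $(\G,\fk)$-module. There exist $x=d-\xi$ with $\xi$ dominant, an irreducible $(\fl,\fm)$-module $N$ with $\fk$-integral weights, and types $\mu_j\in P(V)$ indexed by an infinite set of positive integers, such that $V$ is a subquotient of $\cR_x(N)$, $\mu_j+\ka\in P(N)$ and $\dot\mu_j/j\to\xi$.
\end{prop}

We need two lemmas. The first one turns positivity into a linear estimate.

\begin{lemma}\label{linear}
If $V$ is positive, there is $C$ such that $\deg\mu\le C(|\dot\mu|+1)$ for all $\mu\in P(V)$.
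\end{lemma}

\begin{proof}
Let $W$ be a finite-dimensional $[\fk,\fk]$-module. There is $k$ such that, for every superspace $Y$ with trivial action, the algebra of highest weight vectors of $S(W\otimes Y)$ is generated in polynomial degrees at most $k$. For even $Y$ this follows from finite generation for $\dim Y=\dim W$ \cite{G} and Weyl's polarization theorem \cite{W}. Taking multilinear parts, we see that the highest weight vectors of $W^{\otimes n}$ are spanned by permuted tensor products of such vectors in the spaces $W^{\otimes i}$, $i\le k$. This gives the statement for all $Y$, since $S^n(W\otimes Y)$ is a quotient of $W^{\otimes n}\otimes Y^{\otimes n}$.

Let $E\subset V$ be an irreducible $\fk$-submodule. By positivity $\cL_nE=0$ for $n>n_0$, for some $n_0\ge0$. Let $\G_{\le n_0}$ be the part of $\G$ in degrees at most $n_0$. For the PBW filtration generated by $E$, the module $\gr V$ is a quotient of $S(\G_{\le n_0})\otimes E$, and it is isomorphic to $V$ over $\fk$. Only finitely many irreducible $[\fk,\fk]$-modules occur in $\G_{\le n_0}\oplus E$, so this space is a direct summand of some $W\otimes Y$.

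Take the part of $S(\G_{\le n_0}\oplus E)$ linear in $E$. We find that each $\mu\in P(V)$ is the weight of a product $f_m\cdots f_1f_0$ which is nonzero in $\gr V$. Here $f_0\in S^{\le k}(\G_{\le n_0})\otimes E$ and $f_1,\ldots,f_m\in S^{\le k}(\G_{\le n_0})$ are highest weight vectors, say of weights $\gamma_0,\ldots,\gamma_m$. The vectors $\dot\gamma_i$ belong to a finite set independent of $\mu$, and $\deg\gamma_i\le kn_0$ for $i\ge1$.

By Lemma~\ref{short} we can remove $O(|\dot\mu|+1)$ of the factors $f_1,\ldots,f_m$ so that the vectors $\dot\gamma_i$, $i\ge1$, of the remaining ones have sum zero. The remaining product is a nonzero highest weight vector of $\gr V$, of a weight $\nu$ with $\dot\nu=\dot\gamma_0$. By positivity $\deg\nu$ is bounded above independently of $\mu$. The removed factors contribute at most $O(|\dot\mu|+1)$ to the degree.
\end{proof}

\begin{lemma}\label{recognize}
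For every $x$ there is $D$ with the following property. Let $V$ be an irreducible $(\G,\fk)$-module and let $\mu\in P(V)$ have depth at least $D$. Suppose that $\mu+\beta\notin P(V)$ for all weights $\beta$ of $\fn$. Then $V$ is a subquotient of $\cR_x(N)$ for an irreducible $(\fl,\fm)$-module $N$ with $\mu+\ka\in P(N)$.
\end{lemma}

\begin{proof}
Put $\la=\mu+\ka$ and $T^q(F)=\Ext^q_{\fm+\fu,\fm}(F,V)$. By Kostant's theorem (see \cite{KV}), for good $\nu$ the space $T^q(F_\nu)=H^q(\fu,V)^\nu$ is zero if $q\ne s$, and is naturally isomorphic to $V^{\nu-\ka}$ if $q=s$.

The Hochschild--Serre filtration of the complex $\Hom_\fm(\Lambda^\bullet\fn\otimes F_\la,V)$ with respect to $\fu$ is finite in each degree. It gives a spectral sequence
$$E_1^{p,q}=T^q(\Lambda^p(\fn/\fu)\otimes F_\la)\Longrightarrow\Ext^{p+q}_{\fm+\fn,\fm}(F_\la,V),$$
with exterior powers taken in the super sense. The module $\Lambda^p(\fn/\fu)\otimes F_\la$ is the direct sum of its $d$-eigenspaces. These are finite-dimensional $(\fm+\fu)$-modules with composition factors $F_\nu$, where $\nu-\la$ is a sum of $p$ weights of $\fn$. For large $D$ and $p\le s+1$ all such $\nu$ are good. Hence $E_1^{p,q}=0$ for $p\le s+1$ and $q\ne s$. The hypothesis on $\mu$ gives $E_1^{1,s}=0$. So $E_1^{0,s}$ is the only nonzero term of total degree $s$ or $s+1$, and the restriction map
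\begin{equation}\label{res}
\Ext^s_{\fm+\fn,\fm}(F_\la,V)\longrightarrow T^s(F_\la)\simeq V^\mu
\end{equation}
is bijective.

Take an injective resolution $V\to J^\bullet$ of $(\G,\fm)$-modules, and let $H$ be the $s$-th cohomology of $(J^\bullet)^\fn$. It is an $(\fl,\fm)$-module. The left side of \eqref{res} is $H^\la$, and the map is induced by the inclusion $(J^\bullet)^\fn\subset(J^\bullet)^\fu$. Therefore it intertwines $\chi(u)$ with $u$ for all $u\in U^\fk$. As $V^\mu$ is irreducible over $U^\fk$, the space $H^\la$ is irreducible over $U(\fl)^\fm$. By Lemma~\ref{HC}(iii), $H$ has an irreducible subquotient $N$ with $N^\la\simeq H^\la$. Its weights lie in $\la+Q$, so they are $\fk$-integral. Proposition~\ref{top}(ii) gives an isomorphism of $U^\fk$-modules $\cR_x(N)^\mu\simeq V^\mu$, and Lemma~\ref{HC} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
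For $j\ge1$ consider the function
$$h_j(\mu)=\deg\mu-|\dot\mu|^2/2j .$$
By Lemma~\ref{linear} it attains its maximum on $P(V)$ at some $\mu_j$. The maxima increase with $j$, so $C(|\dot\mu_j|+1)-|\dot\mu_j|^2/2j$ is bounded below. Hence $\dot\mu_j/j$ is bounded. Pass to a subsequence along which it converges. The limit $\xi$ is dominant; put $x=d-\xi$.

For $\beta\in\Delta$ we have
$$h_j(\mu_j+\beta)-h_j(\mu_j)=\deg\beta-(\dot\beta,\dot\mu_j/j)-|\dot\beta|^2/2j\longrightarrow\beta(x).$$
The convergence is uniform in $\beta$, since $\dot\beta$ takes finitely many values. For the same reason the positive values of $\beta(x)$ are bounded away from zero. So for large $j$ we have $\mu_j+\beta\notin P(V)$ for all weights $\beta$ of $\fn$. The depth of $\mu_j$ tends to infinity. After discarding finitely many $j$, Lemma~\ref{recognize} shows that $V$ is a subquotient of some $\cR_x(N_j)$ with $\mu_j+\ka\in P(N_j)$.

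By Proposition~\ref{top}(i), $\mu_j(x)-\mu_i(x)\ge0$ for all $i$ and $j$, so these numbers are zero. Let $N$ be any one of the $N_j$. Then Proposition~\ref{top}(ii) gives $\mu_i+\ka\in P(N)$ for all $i$.
\end{proof}

\section{Bounded modules}

In this section $V$ is a nontrivial bounded irreducible module in $K(\G,\fk)$. Then $V^\vee$ has the same properties. Put $z=t^r$ and $A=\C[z^{\pm1}]$. We have $\cL=Y_0\otimes A$ with $Y_0=\cL_0\oplus\cdots\oplus\cL_{r-1}$, and $\cL/(z-b)\cL\simeq\g$ for $b\neq0$. The even part of $\cL_0$ is nonzero, because $\sigma$ has nonzero fixed vectors in the semisimple algebra $[\g_{\bar0},\g_{\bar0}]$ (cf. \cite[Lemma 8.1]{K}), and the form is non-degenerate on it. Fix an even $h\in\cL_0$ with $(h,h)\ne0$.

\begin{lemma}\label{zero}
The level of $V$ is zero.
\end{lemma}

\begin{proof}
Otherwise the operators $z^{\pm i}h$, $1\le i\le L$, generate a Weyl algebra of rank $L$. Let $B_k$ be its Bernstein filtration and let $0\ne v\in V$. By Joseph's lemma \cite[\S9.4]{Co}, $B_3$ embeds in $\Hom(B_3v,B_6v)$. Both $B_3v$ and $B_6v$ have dimension $O(L)$ since $V$ is bounded, whereas $\dim B_3\ge L^3$.
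\end{proof}

Thus $V$ is an $\fL$-module. The space $T_k=\cL^{\otimes k}$ is free over $A_k=\C[z_1^{\pm1},\ldots,z_k^{\pm1}]$, and the diagonal adjoint action of $\fL$ on it is $A_k$-linear. An element of $T_k$ acts on $V$ through the product of its factors. A {\em $k$-point function} is a functional $\phi(w)=v^*(wv)$ on $T_k$, where $v\in V$ and $v^*\in V^\vee$. We put $(f\phi)(w)=\phi(fw)$ for $f\in A_k$, and $\Theta_k=\prod_{i<j}(z_i-z_j)$.

\begin{lemma}\label{rel}
Let $\phi$ be a $k$-point function, $k\ge3$, and choose three of the variables. There are $m>0$ and a nonzero polynomial $g$ in these variables such that $g\Theta_k^m\phi=0$.
\end{lemma}

\begin{proof}
Let $B\subset\End_{A_k}T_k$ be the unital $A_k$-algebra generated by $\ad\cL$. The adjoint module $\g$ is irreducible and has no odd automorphism, as its zero weight space is even. So $U(\g)$ maps onto $\End\g$. At a point where $\Theta_k\ne0$, the superalgebra $\cL$ maps onto $\g^{\oplus k}$, and hence $B$ maps onto the endomorphism algebra of the fibre of $T_k$. By Nakayama's lemma and the Nullstellensatz, $\Theta_k^l\End_{A_k}T_k\subset B$ for some $l>0$.

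Let $h^{(j)}$ be the action of $h$ on the $j$-th factor of $Y_0^{\otimes k}$. These operators are linearly independent, since $\ad h$ is nonzero and annihilates $h$. So for each $i$ there are $e_p,e_p'\in\End Y_0^{\otimes k}$ with $\sum_pe_ph^{(j)}e'_p=\delta_{ij}$. As $\ad(z^ah)=\sum_jz_j^ah^{(j)}$, we obtain
$$\Theta_k^{2l}z_i^a=\sum_pb_p\ad(z^ah)\,b'_p\qquad(a\in\Z),$$
where $b_p,b_p'\in B$ do not depend on $a$. Multiply these identities over $i$ and put $m=2lk$. For $|a_1|,\ldots,|a_k|\le L$ we get
$$\Theta_k^mz_1^{a_1}\cdots z_k^{a_k}=\sum_{f}f\ad(u_{f,a}).$$
Here $f$ runs over a fixed finite subset of $A_k$, and $u_{f,a}$ is a combination of products of a bounded number of elements of $\cL$ of degree $O(L)$.

The functional $\phi\circ\ad(u_{f,a})$ is a combination of $k$-point functions whose vectors lie in $\bigoplus_{|n|\le CL}V_n^{\le C}$ and in its dual, with $C$ independent of $L$. These spaces have dimension $O(L)$. Hence the functionals $\Theta_k^mz_1^{a_1}\cdots z_k^{a_k}\phi$ span a space of dimension $O(L^2)$. But more than $L^3$ of these monomials involve only the three chosen variables.
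\end{proof}

\begin{lemma}\label{nosmooth}
Neither $V$ nor $V^\vee$ has a nonzero smooth or cosmooth vector. Moreover, $V_n^{\le R}\subset\cW_nZ(R)$ and $(V_n^{\le R})^*\subset\cW_{-n}Z(R)^*$.
\end{lemma}

\begin{proof}
Suppose that all vectors of $V$ are smooth. Fix $y_1,y_2,y_3\in\cL$ and a $3$-point function $\phi$. If the function $\phi(z^{a_1}y_1\otimes z^{a_2}y_2\otimes z^{a_3}y_3)$ on $\Z^3$ is nonzero, then its support has a largest element in the lexicographic order of $(a_3,a_2,a_1)$. No nonzero polynomial annihilates such a function. By Lemma~\ref{rel} all $3$-point functions vanish, so $\cL=[\cL,[\cL,\cL]]$ annihilates $V$, a contradiction. The other cases are the same.

An element of $V^\vee$ supported on $V_n$ which vanishes on the $\fk$-submodule $\sum_{0\le j<2r}\cL_{n+j}V_{-j}$ is annihilated by $\cW_n$, so it is zero by Lemma~\ref{window}. Thus this submodule equals $V_n$. Comparing types gives the first inclusion. The second is the same statement for $V^\vee$.
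\end{proof}

\begin{lemma}\label{ident}
There is a nonzero $f\in A_3$ such that $fT_3$ annihilates $V$.
\end{lemma}

\begin{proof}
We first show that a $4$-point function $\phi$, with variables numbered $z_0,\ldots,z_3$, is annihilated by a nonzero element of $A_3$. By Lemma~\ref{rel} there is a nonzero $g\in A_3$ such that $g\phi$ is annihilated by $\Theta'=\prod_{i=1}^3(z_0-z_i)^m$. The leading and constant coefficients of $\Theta'$ in $z_0$ are units. Hence $T_4=\Theta'T_4+Y\otimes T_3$ for a finite-dimensional $Y\subset\cL$. For $y\in Y$ the functional $\phi(y\otimes\,\cdot\,)$ is a $3$-point function. By Lemma~\ref{rel} again, $g'\phi$ vanishes on $Y\otimes T_3$ for some nonzero $g'\in A_3$. Then $gg'\phi=0$.

Now fix $0\neq v\in V^{\le R}$. Choose a nonzero $f\in A_3$ annihilating the $4$-point functions of $v$ and of all $v^*\in Z(R+3R_0)^*$. For $w\in fT_3$, the component of $wv$ in $V_n$ is then annihilated by $\cW_{-n}$. It is zero by Lemmas~\ref{window} and \ref{nosmooth}. Since $fT_3$ is stable under $\ad\fL$ and $V=U(\fL)v$, the lemma follows.
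\end{proof}

\begin{lemma}\label{recur}
For every $3$-point function $\phi$, the functionals $(z_2/z_1)^a\phi$, $a\in\Z$, span a finite-dimensional space.
\end{lemma}

\begin{proof}
We may assume that $v$ and $v^*$ are homogeneous in degree and in parity. Then $\phi$ is supported on one homogeneous component $T'$ of $T_3$. This component is stable under $z_2/z_1$, and $T'v$ is finite-dimensional. The endomorphisms of the $\G$-module $V$ are scalars, and both $d$ and the parity operator act on $T'v$ by scalars. So the density theorem gives $u\in U(\fL)$ with $uv'=v^*(v')v$ for all $v'\in T'v$. Define a functional on $T_9=T_3^{\otimes3}$ by
$$\Phi(w\otimes w'\otimes w'')=v^*(wuw'uw''v).$$
Its restriction to $T'^{\otimes3}$ is $\phi(w)\phi(w')\phi(w'')$. If the lemma fails, then the functionals $(z_2/z_1)^a\phi$ are linearly independent. Then $z_2/z_1$, $z_5/z_4$, $z_8/z_7$ are algebraically independent in $A_9/{\rm Ann}\,\Phi$, so this algebra has dimension at least $3$.

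On the other hand, $fT_3$ is stable under the adjoint action of $\fL$ on each factor separately. So its elements still act by zero if arbitrary elements of $U(\fL)$ are inserted between the factors: commute them to the left. Hence $f(z_i,z_j,z_l)\Phi=0$ for all $i<j<l$. Any three variables are thus algebraically dependent in $A_9/{\rm Ann}\,\Phi$, and its dimension is at most $2$.
\end{proof}

\begin{prop}\label{period}
The $\fL$-module $V$ has an automorphism which is homogeneous of positive degree.
\end{prop}

\begin{proof}
Suppose not. For $a\in\Z$ define a surjective $\fL$-map $\pi_a:\cL\otimes V\to V$ of degree $ra$ by $\pi_a(y\otimes v)=(z^ay)v$. The $\G$-submodules $\pi_a^*(V^\vee)$ of $(\cL\otimes V)^*$ are copies of $V^\vee$ with different shifts of $d$. They are irreducible and pairwise non-isomorphic, so their sum is direct. Fix $R$ and put
$$J=\bigoplus_{a\in\Z}\ \bigoplus_{0\le j<r}\pi_a^*\big((V_{ra+j}^{\le R})^*\big).$$
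The elements of $J$ vanish on $\cL\otimes V[\nu]$ if $|\dot\nu|>R+R_0$. By Lemma~\ref{nosmooth} they are determined by their values on the vectors $y\otimes y'v$ with $y,y'\in\cL$ and $v\in Z(R+R_0)$.

By the same lemma, an element of $(V_{ra+j}^{\le R})^*$ is a combination of functionals $v^*\circ(z^{-a}y_0)$ with $v^*\in Z(R)^*$ and $y_0\in\bigoplus_{|n|<2r}\cL_n$. The corresponding value on $y\otimes y'v$ is
$$v^*\big((z^{-a}y_0)(z^ay)y'v\big)=\big((z_2/z_1)^a\phi\big)(y_0\otimes y\otimes y'),$$
where $\phi$ is the $3$-point function of $v$ and $v^*$. The vectors $v,v^*,y_0$ range over finite-dimensional spaces independent of $a$. By Lemma~\ref{recur}, $\dim J<\infty$. So $V^{\le R}$ is finite-dimensional for every $R$. Then all vectors of $V$ are smooth, contrary to Lemma~\ref{nosmooth}.
\end{proof}

It remains to pass from this automorphism to loop modules. The argument is parallel to the one for weight modules in \cite[Section 2]{HL}.

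\begin{prop}\label{loop}
\begin{itemize}
\item[(i)] The $\fL$-module $V$ has an irreducible quotient $M$, unique up to rotation. It is nontrivial and has finite type. If $a$ is an eigenvalue of $d$ on $V$, then $\widehat M_a$ is the direct sum of $V$ and finitely many copies of $V$ with $d$ shifted.
\item[(ii)] Let $M$ be any nontrivial irreducible $(\fL,\dot\fk)$-module of finite type. Then $p\cL$ annihilates $M$ for some nonzero $p\in A$, and each $\widehat M_a$ is a finite direct sum of nontrivial bounded irreducible modules.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $\tau$ be an automorphism as in Proposition~\ref{period}, of least positive degree $n$. Apply Lemma~\ref{HC}(ii) with $\fr=\C d$. The nonzero spaces $V_m$ are irreducible over the degree zero part of $U(\fL)$, with scalar endomorphisms only, and $V_m\simeq V_{m'}$ exactly when $n$ divides $m-m'$. So an $\fL$-submodule $X$ equals $\sum_m J_mV_m$, where $J_m=\{p\in\C[\tau^{\pm1}]\mid pV_m\subset X\}$. Each nonzero $V_m$ generates $V$, so the corresponding $J_m$ is the ideal $\{p\mid pV\subset X\}$. Hence the irreducible quotients of $V$ are the modules $V/(\tau-b)V$, $b\ne0$. They are permuted transitively by rotations. They have finite type, and they are nontrivial since $\cL V=V$.

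Rescale $\tau$ so that $M=V/(\tau-1)V$. For $0\le i<n$, send $v\in V_m$ to $\bar v\otimes t^{a+m+i}$. These $n$ maps are injective $\fL$-maps, and $\widehat M_a$ is the direct sum of their images.

(ii) Let $0\ne v\in M$. The spaces $\cL v$ and $\cL\cL v$ are finite-dimensional. So $pY_0$ annihilates $\C v+\cL v$ for some nonzero $p\in A$. The ideal $p\cL=[\cL,pY_0]$ annihilates $v$, and hence $M$.

Modulo $p\cL$, the space $\cL$ is spanned by the $\cL_n$ with $n\gg0$, and also by those with $n\ll0$. As $M^\cL=0$, the bounded module $\widehat M_a$ has no nonzero smooth or cosmooth vectors. Fix $R$ with $\widehat M_a^{\le R}\ne0$. A nonzero submodule $X\subset\widehat M_a$ maps onto $M$ at $t=1$, so $X_m^{\le R}\ne0$ for some $m$. Applying $\cW_{-m}$, we see that $X$ meets the finite-dimensional subspace $Z(R)$ of $\widehat M_a$. Choose $X$ for which $\dim(X\cap Z(R))$ is least. Then $X\cap Z(R)$ generates an irreducible submodule. It is bounded and maps onto $M$, so (i) applies.
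\end{proof}

\section{Irreducible modules in $K(\G,\fk)$}

\noindent{\bf Proof of Theorem B}.
The substitution $t\mapsto t^{-1}$ allows us to assume that $\varepsilon=1$. By Proposition~\ref{top}(i), the function $\deg\mu-(\dot\mu,\xi)$ is bounded above on $P(V(x,N))$. Hence $V(x,N)$ is positive. The assertion on finite type follows from Propositions~\ref{top}(iii), \ref{link}(i) and \ref{levi}(ii).

{\it Surjectivity.} Let $V$ be positive and take $x$, $N$, $\mu_j$ from Proposition~\ref{key}. Put $\nu_j=\mu_j+\ka$, so that $V\simeq S_{\nu_j}$ for large $j$. By Proposition~\ref{levi}(i) we may pass to a subsequence lying in one set $\la+\sum_i\Z_{\ge0}\gamma_i\subset P(N)$. An element $\gamma\in Q$ with $\gamma(x)=0$ is determined by $\dot\gamma$. So Lemma~\ref{short} lets us write $\nu_j=\la+\sum_in_{ij}\gamma_i$ with $0\le n_{ij}=O(j)$. Along a further subsequence $n_{ij}/j\to a_i\ge0$, and then $\xi=\sum a_i\dot\gamma_i$. Therefore
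$$\la_j=\la+\sum_i\lfloor ja_i\rfloor\gamma_i\qquad(j\ge1)$$
is a ray, and $(x,N)$ is balanced. Join $\nu_j$ to $\la_j$ by changing the coefficients one unit at a time. This path lies in $P(N)$ and has bounded steps, and all its points $\nu$ satisfy $\dot\nu=j\xi+o(j)$. By Proposition~\ref{link}(ii), $V\simeq S_{\nu_j}\simeq S_{\la_j}\simeq V(x,N)$ for large $j$ in the subsequence.

{\it Injectivity.} Let $V\simeq V(x,N)\simeq V(x',N')$, where $x=d-\xi$ and $x'=d-\xi'$. Let $(\la_j)$ be a ray for $N$. Since $\la_j(x)$ is constant, $\deg\la_j/j\to|\xi|^2$. The weights $\la_j-\ka$ are eventually types of $V$, so $\re\la_j(x')$ is bounded above. This gives $|\xi|^2\le(\xi,\xi')$. Likewise $|\xi'|^2\le(\xi,\xi')$. Adding these inequalities we get $\xi=\xi'$.

Proposition~\ref{top}(i) now shows that $x$ acts on $N$ and $N'$ by the same scalar. Take $\la=\la_j$ with $j$ large and put $\mu=\la-\ka$. By Proposition~\ref{top}(ii), $\la\in P(N')$. By Proposition~\ref{link}(i), both $U\cR_x(N)[\mu]$ and $U\cR_x(N')[\mu]$ map onto $V$, bijectively on the $\mu$-isotypic components. Let $X\subset\cR_x(N\oplus N')$ be their fibre product over $V$. Then $(X^\flat)^\la$ is the graph of a linear isomorphism $N^\la\to N'^\la$. It is stable under $U(\fl)^\fm$ by Lemmas~\ref{stable} and \ref{local}(i). Hence $N\simeq N'$ by Lemma~\ref{HC}(ii). \qed

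\medskip

\noindent{\bf Proof of Theorem A}.
By Proposition~\ref{three}, $V$ is positive, negative or bounded. All vectors of a positive module are smooth, and all vectors of a negative one are cosmooth. So for nontrivial $V$ the three cases exclude each other, by Lemmas~\ref{window} and \ref{nosmooth}. In the first two cases Theorem~B gives (1). In the third, Lemma~\ref{zero} and Proposition~\ref{loop} give (2). Here $M$ is unique up to rotation, since every nonzero summand of $\widehat M_a$ maps onto $M$. The converse is contained in Theorem~B and Proposition~\ref{loop}(ii). \qed

\begin{corol}\label{torus}
Let $\dot K$ be a torus. Every irreducible module of nonzero level in $K(\G,\fk)$ is the irreducible quotient of $M_x(N)$ for exactly one balanced pair $(x,N)$.
\end{corol}

\begin{proof}
Here $\fm=\fk$, $s=0$ and $\ka=0$. Thus $\cR_x(N)=M_x(N)$, and $V(x,N)$ is its irreducible quotient.
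\end{proof}

When $\fk\oplus\C c$ is the Cartan subalgebra, $N$ is in turn induced from a cuspidal module by \cite[Theorem 6.1]{DMP}, and we obtain \cite[Theorem A]{RF}. It is noted in \cite{RF} that one module may arise from several parabolic subalgebras. The condition that $(x,N)$ be balanced singles out one of them.

\begin{prop}\label{anyk}
Suppose that $\g$ is not of type $A(n,n)$. Let $\fa$ be any finite-dimensional even subalgebra such that $\G$ is a sum of finite-dimensional irreducible $\ad\fa$-modules. Let $V$ be a nontrivial irreducible $(\G,\fa)$-module of finite type. Then $\G$ has a presentation as in the Introduction, with possibly different $\sigma$ and $\dot K$, for which $V$ lies in $K(\G,\fk)$.
\end{prop}

\begin{proof}
Put $\G'=\cL\oplus\C c$, and suppose first that $\fa\subset\G'$. Then $\fa$ acts $A$-linearly on $\cL$, so $\G$ has finitely many $\fa$-types and $\dim\G v<\infty$ for all $v\in V$. By complete reducibility some even element of $d+\G'$ commutes with $\fa$. It has an eigenvector $v$, and then $V=U(\G')v$. The argument of Proposition~\ref{loop}(ii) gives $p\ne0$ such that $p\cL$ acts on $v$ by scalars. The ideal $[p\cL,p\cL]$ of $\G'$ therefore annihilates $V$. Modulo $c$ it equals $p^2\cL$. The kernel of the representation is graded, so $V$ is trivial, a contradiction.

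Hence the centre of the reductive algebra $\fa$ contains an element $d_1\in d+\G'$. It is diagonalizable on $\cL$, and multiplication by $z$ shifts its eigenvalues by $r$. So the eigenvalues lie in finitely many classes modulo $r\Z$. Choose an additive map $\C\to\mathbb Q$ which is integral on them and sends $1$ to an integer $m>0$. It defines a new $\Z$-grading of $\cL$ with $\deg z=mr$. The induced $\Z/mr\Z$-grading of $\g=\cL/(z-1)\cL$ gives an automorphism $\sigma'$, and $\cL$ is the loop superalgebra of $(\g,\sigma')$. The $A$-valued invariant form on $\cL$ is $d_1$-equivariant, so $\sigma'$ preserves the form on $\g$.

The new degree derivation differs from $m\ad d$ by an $A$-linear derivation. The latter is inner in every fibre, hence inner. So the new degree derivation is $\ad d'$ with $d'\in md+\G'$, and the two cocycles agree up to the factor $m$ and a coboundary. This presents $\G$ as the affine superalgebra of $(\g,\sigma')$. As $\fa$ commutes with $d_1$, it lies in $\g^{\sigma'}\oplus\C c\oplus\C d'$.

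Let $\dot K$ be the algebraic hull of the projection of $\fa$ to $\g^{\sigma'}$. It is reductive, $[\fk,\fk]=[\fa,\fa]$, and $\fa\subset\fk\oplus\C c$. The centre of $\fk$ commutes with $\fa$, so it has a common eigenvector in $V$. It is diagonalizable on $\G$, hence on the irreducible module $V$. Thus $V\in K(\G,\fk)$.
\end{proof}

\begin{remark}
(1) For a balanced pair, $\xi$ lies in the span of the vectors $\dot\beta$, where $\beta$ runs over the weights of $\fl$. So $\xi$ is the point nearest to the origin in the intersection of the corresponding hyperplanes $(\dot\beta,\,\cdot\,)=\varepsilon\deg\beta$. In particular only countably many $x$ occur.

(2) In Theorem A it is not enough to assume that one multiplicity is finite and nonzero. Take $\g=\mathfrak{sl}(2)$ with basis $e,h,f$, and the irreducible module of nonzero level generated by a weight vector $v$ with $(et^n)v=0$ for all $n$ and $(ht^n)v=0$ for $n>0$. The weight space of $v$ is one-dimensional. But $(et^{-n})(ft^n)v\ne0$ for $|n|\gg0$, so $v$ is neither smooth nor cosmooth.

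(3) Theorem A reduces the classification to modules over finite-dimensional Lie superalgebras. We do not solve the latter problem, which is open for general reductive pairs.
\end{remark}

\section{Locally finite modules over affine Kac-Moody algebras}

Let $\g$ be a simple Lie algebra, $\sigma=1$ and $\dot\fk=\g$. The irreducible $(\G,\fk)$-modules are then the irreducible weight modules on which $\g$ is locally finite.

\medskip

\noindent{\bf Proof of Theorem C}.
We may take $\varepsilon=1$. If $\xi=0$, then $s=0$ and $N$ is a finite-dimensional irreducible $\g$-module, so $V(x,N)$ is a highest weight module.

Let $\xi\ne0$ and $V=V(x,N)$. Every proper parabolic subset of roots lies in a closed half-space (see \cite[\S1.3]{DG}). So if $V$ is parabolically induced, then $a\deg\nu+(\dot\nu,\eta)$ is bounded above on its weights for some nonzero $(a,\eta)\in\RR\times\dot\ft_\RR$. The module $V$ is positive and nontrivial, hence not negative, and so $a\ge0$. Its weights include the Weyl group orbits of the $\la_j-\ka$ for large $j$. Therefore $a|\xi|^2+(w\xi,\eta)\le0$ for all $w\in W_\fk$. Averaging over $w$ gives $a=0$ and $(w\xi,\eta)=0$ for all $w$. Since $\g$ is simple, $\eta=0$, a contradiction.

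For the existence statement let $\theta$ be the highest root and $\xi=\theta^\vee/2$. Then $\fl=\fm+\C c+\g_\theta t+\g_{-\theta}t^{-1}$. The last two summands generate a copy of $\mathfrak{sl}(2)$ commuting with $[\fm,\fm]$. Fix any level. Let $N$ be the irreducible module generated by a weight vector which is annihilated by $[\fm,\fm]+\g_{-\theta}t^{-1}$ and has weight $k\theta$ on $\dot\ft$. For a large integer $k$ its $\dot\ft$-weights are $(k+j)\theta$, $j\ge0$, each with multiplicity one. So $(x,N)$ is balanced and of finite type. \qed

\begin{remark}
For $\g=\mathfrak{sl}(2)$ the list of balanced pairs with $\varepsilon=1$ is explicit. Either $\xi=0$ and $N$ is finite-dimensional, or $\xi=nh/2$ for an integer $n\ge1$. In the second case $\fl$ is spanned by $et^n,ft^{-n},h,c,d$, and $N$ is any irreducible weight $\fl$-module on which the eigenvalues of $h$ are integers and are not bounded above. Together with the pairs of opposite sign, this lists without repetition all irreducible modules of nonzero level in $K(\G,\fk)$.

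By \cite[Proposition 7.1]{RF}, an irreducible module of nonzero level with finite-dimensional weight spaces and a locally finite action of $\g$ is a highest weight module for some choice of positive roots. Theorem~C shows that this fails when only the multiplicities of $\g\oplus\C d$ are assumed finite.
\end{remark}

\end{document}
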